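\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\per}{per}

\title{Nearly spanning regular subgraphs from perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon and Mubayi conjectured that, for fixed $k$, a regular graph of large degree has a $k$-regular subgraph on almost all of its vertices. Sivashankar recently proved this, leaving $O(kn/\sqrt r)$ vertices uncovered in an $r$-regular graph of order $n$. We give a short proof with the explicit bound $10kn/\sqrt r$, which improves to $10n/\sqrt r$ when $r\ge100k^2$. The covered set is chosen in one step, by maximizing a weighted count of perfect matchings.
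\end{abstract}

\maketitle

\section{Introduction}

Alon and Mubayi conjectured that, once $r$ is large enough in terms of $k$ and $\varepsilon>0$, one can delete at most a proportion $\varepsilon$ of the vertices of any $r$-regular graph so that what remains has a $k$-factor~\cite[Conjecture~3.1]{Alon2003}. Here a \emph{$k$-factor} of a graph is a $k$-regular subgraph containing all of its vertices.

The case $k=1$ follows from Vizing's theorem~\cite{Vizing1964}, and the case of even $k$ and even $r$ from Petersen's theorem~\cite{Petersen1891}. Alon~\cite[Theorem~3.2]{Alon2003} settled $k=2$. To describe the general result, let $\delta_k(r)$ be the least $\delta$ such that every $r$-regular graph $G$ has a $k$-regular subgraph missing at most $\delta|V(G)|$ vertices. Sivashankar~\cite[Theorem~2.1]{Siv2026} proved the conjecture by showing that $\delta_k(r)\le100Ck/\sqrt r$ whenever $1\le k\le r$, for an absolute constant $C\ge1$.

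We give a simpler proof of this theorem, which also yields better bounds.

\begin{itemize}
\item Theorem~\ref{thm:main} shows that $\delta_k(r)\le10k/\sqrt r$ whenever $1\le k\le r$, and that $\delta_k(r)\le10/\sqrt r$ whenever $r\ge100k^2$.
\item Proposition~\ref{prop:log}, a supplement that uses one further known result, improves the second bound to $O(\log r/r)$.
\end{itemize}

For fixed odd $k$, the last bound is within a factor $O(\log r)$ of the lower bound $\Omega(1/r)$ recorded in~\cite{Siv2026}. That paper also determines $\delta_2(r)$ exactly, by a separate argument that we do not revisit.

Sivashankar's proof enlarges a given $k$-regular subgraph along alternating paths. The paths are generated by a random walk, weighted, sampled and pruned, and then a theorem of Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} supplies a regular subgraph of an auxiliary graph. We need none of these steps. We take a vertex set $W$ for which the number of perfect matchings of $G[W]$, divided by $(2k)^{|W|/2}$, is largest. No edge lies in a large proportion of these matchings, so Tutte's factor theorem gives a $k$-factor of $G[W]$. The two classical bounds on permanents show that $W$ is nearly spanning.

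Several ingredients have precedents. Alon~\cite{Alon2003} compared the same two permanent bounds to treat $k=2$; see also Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}. Kim~\cite{Kim2016} and Janzer, Sudakov and Tomon~\cite{JST} found regular subhypergraphs by applying sunflower lemmas to many matchings with a common vertex set. Our choice of $W$ is modelled on the passage to a spread subfamily in the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ2021} on sunflowers. Finally, we verify Tutte's condition through a cut inequality of Edmonds~\cite{Edmonds1965}, with a case check resembling the one for $2$-factors in~\cite[Section~4]{Siv2026}.

Throughout, graphs are finite and simple, and $\ee$ is the base of the natural logarithm. We regard the graph with no vertices as $k$-regular and as having one perfect matching.

\section{The nearly-spanning theorem}\label{sec:main}

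\begin{theorem}\label{thm:main}
Let $1\le k\le r$ be integers and let $G$ be an $r$-regular graph of order $n$. Then some $k$-regular subgraph of $G$ misses at most $10kn/\sqrt r$ vertices. If $r\ge100k^2$, then some $k$-regular subgraph misses at most $10n/\sqrt r$ vertices.
\end{theorem}

The proof rests on two lemmas. The first turns well-distributed perfect matchings into a $k$-factor.

\begin{lemma}\label{lem:factor}
Let $k\ge1$ be an integer and let $F$ be a graph with at least one perfect matching. If each edge lies in at most a proportion $1/(2k)$ of the perfect matchings of $F$, then $F$ has a $k$-factor.
\end{lemma}

The second counts matchings. For $X\subseteq V(G)$, let $m(X)$ be the number of perfect matchings of $G[X]$.

\begin{lemma}\label{lem:count}
Let $G$ be an $r$-regular graph of order $n$, where $r\ge1$, and put $b=(r!)^{1/(2r)}$. Then
\[
m(X)\le b^{|X|}\quad\text{for every }X\subseteq V(G),
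\qquad\text{and}\qquad
\sum_{X\subseteq V(G)}m(X)\ge(r/\ee)^{n/2}.
\]
\end{lemma}

The bases $b$ and $\sqrt{r/\ee}$ in these two bounds nearly agree. Indeed, Stirling's estimate $(r/\ee)^r\le r!\le\ee\sqrt r\,(r/\ee)^r$ and the inequality $\ee z\le\ee^z$ give
\begin{equation}\label{eq:stirling}
1\le\frac b{\sqrt{r/\ee}}\le(\ee\sqrt r)^{1/(2r)}\le\ee^{1/(2\sqrt r)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $r<100k^2$ we have $10k/\sqrt r>1$, and there is nothing to prove. So assume that $r\ge100k^2$. Then $b>6k$ by~\eqref{eq:stirling}. Choose $W\subseteq V(G)$ to maximize
\[
\frac{m(W)}{(2k)^{|W|/2}}.
\]
Comparison with the empty set shows that $m(W)>0$. An edge $vw$ of $G[W]$ lies in exactly $m(W\setminus\{v,w\})$ perfect matchings of $G[W]$, and this is at most $m(W)/(2k)$ by the choice of $W$. Hence $G[W]$ has a $k$-factor by Lemma~\ref{lem:factor}.

It remains to bound $u=n-|W|$. For every $X\subseteq V(G)$, the choice of $W$ and Lemma~\ref{lem:count} give
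\begin{equation}\label{eq:uniform}
m(X)\le(2k)^{(|X|-|W|)/2}\,m(W)\le(2k)^{u/2}\,b^{n-u}\le b^{n-u/2}.
\end{equation}
We also have $m(X)\le b^{|X|}$. Writing $t=\max\{u/2,\,n-|X|\}$ and using $b\ge\ee$, we obtain
\[
\frac{m(X)}{b^n}\le b^{-t}=\ee^{-t}\Bigl(\frac\ee b\Bigr)^{t}\le\ee^{-u/2}\Bigl(\frac\ee b\Bigr)^{n-|X|}.
\]
Now sum over $X$. By Lemma~\ref{lem:count}, the binomial theorem and~\eqref{eq:stirling},
\[
\exp\Bigl(-\frac n{2\sqrt r}\Bigr)
\le\sum_X\frac{m(X)}{b^n}
\le\ee^{-u/2}\Bigl(1+\frac\ee b\Bigr)^n
\le\exp\Bigl(-\frac u2+\frac{\ee^{3/2}n}{\sqrt r}\Bigr).
\]
Since $\ee^{3/2}<9/2$, it follows that $u/2\le5n/\sqrt r$. This gives both assertions.
\end{proof}

\section{Proof of Lemma~\ref{lem:factor}}\label{sec:factor}

For disjoint sets $A,B\subseteq V(F)$, let $e(A,B)$ be the number of edges between them. Given disjoint $S,T\subseteq V(F)$, let $q(S,T)$ count the components $C$ of $F-(S\cup T)$ for which $k|C|+e(C,T)$ is odd. Tutte's factor theorem~\cite{Tutte1952} states that $F$ has a $k$-factor if and only if, for all such $S$ and $T$,
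\begin{equation}\label{eq:tutte}
q(S,T)\le k|S|-k|T|+\sum_{v\in T}\deg_{F-S}(v).
\end{equation}

Let $M$ be a uniformly random perfect matching of $F$. Give each edge $f$ the two weights $x_f=k\,\Prob(f\in M)$ and $y_f=1-x_f$. The $x$-weights at each vertex sum to $k$, and the hypothesis says that $0\le x_f\le1/2\le y_f$. Write $x(A,B)$ and $y(A,B)$ for the total weights of the edges between $A$ and $B$.

Fix $S$ and $T$. We claim that every component $C$ counted by $q(S,T)$ satisfies
\begin{equation}\label{eq:cut}
x(C,S)+y(C,T)\ge1.
\end{equation}
There are three cases.
\begin{enumerate}
\item If $e(C,T)\ge2$, then already $y(C,T)\ge1$.
\item If $|C|$ is odd, then $M$ always has an edge leaving $C$. Hence the left side of~\eqref{eq:cut} is at least $x(C,S\cup T)\ge k\ge1$.
\item Otherwise $|C|$ is even, so $e(C,T)$ is odd, and exactly one edge $f$ joins $C$ to $T$. An even number of edges of $M$ leave $C$, so whenever $M$ contains $f$ it also contains an edge from $C$ to $S$. Hence $x(C,S)\ge x_f=1-y(C,T)$.
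\end{enumerate}

Put $R=V(F)\setminus(S\cup T)$. Summing~\eqref{eq:cut} gives $q(S,T)\le x(R,S)+y(R,T)$. Since all weights are nonnegative and the $x$-weights at each vertex sum to $k$,
\begin{align*}
x(R,S)&\le k|S|-x(S,T),\\
y(R,T)&\le\sum_{v\in T}\ \sum_{w\in N_F(v)\setminus S}(1-x_{vw})
=\sum_{v\in T}\deg_{F-S}(v)-k|T|+x(S,T).
\end{align*}
Adding these two inequalities yields~\eqref{eq:tutte}, so $F$ has a $k$-factor.\qed

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

We use two standard facts about an $s\times s$ zero-one matrix $B$. If every row sum is at most $r$, then $\per B\le(r!)^{s/r}$, by Br\`egman's theorem~\cite{Bregman1973}. If every row and column sum equals $r$, then $\per B\ge r^ss!/s^s\ge(r/\ee)^s$, by the van der Waerden inequality of Egorychev~\cite{Egorychev1981} and Falikman~\cite{Falikman1981}.

A \emph{cycle cover} of a graph is a permutation of its vertices that sends each vertex to a neighbour. Cycle covers are counted by the permanent of the adjacency matrix. Thus $G[X]$ has at most $b^{2|X|}$ cycle covers, and $G$ has at least $(r/\ee)^n$. Fix a linear order on $V(G)$.

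\emph{The upper bound.} This is a case of the Kahn--Lov\'asz inequality, and we recall the proof of Alon and Friedland~\cite{AF2008}. The union of two perfect matchings $M_1,M_2$ of $G[X]$ consists of shared edges and alternating cycles. Treat each shared edge as a transposition, and orient each cycle so that the edge leaving its least vertex belongs to $M_1$. The resulting cycle cover determines the ordered pair $(M_1,M_2)$. Hence $m(X)^2\le b^{2|X|}$.

\emph{The lower bound.} Given a cycle cover $\sigma$ of $G$, write each of its cycles as $(v_1\,v_2\cdots v_\ell)$ with $v_1$ least. Place the edges of the path $v_1v_2\cdots v_\ell$ alternately in $M_1$ and $M_2$, starting with $M_1$. The paths are disjoint, so $M_1$ and $M_2$ are matchings. They determine $\sigma$, since we can read each path of $M_1\cup M_2$ from its least vertex. The total number of matchings in $G$ is $\sum_Xm(X)$, and therefore $\bigl(\sum_Xm(X)\bigr)^2\ge(r/\ee)^n$.\qed

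\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} is now complete. We record two further consequences of the same choice of $W$.

First, $k$ may be linear in $r$. Suppose that $r\ge100$ and $r>2\ee k$, and define $\theta\in(0,1)$ by $2k=(r/\ee)^{1-\theta}$. Then $2k\le b^{2(1-\theta)}$, so~\eqref{eq:uniform} holds with $b^{n-\theta u}$ as its last term. The remaining calculation, with $\theta u$ in place of $u/2$, gives $\theta u\le5n/\sqrt r$. Thus
\[
\delta_k(r)\le\frac{5}{\sqrt r}\cdot\frac{\log(r/\ee)}{\log\bigl(r/(2\ee k)\bigr)},
\]
which is $O(\log r/\sqrt r)$ uniformly for $k\le r/6$.

Second, the dependence on $r$ improves if we use the fact that most cycle covers have few cycles. Christoph et al.~\cite[Theorem~1.1]{CDGHMM} proved that a uniformly random cycle cover of an $r$-regular graph of order $n$ has $O(n\log r/r)$ cycles in expectation.

\begin{proposition}\label{prop:log}
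If $r\ge100k^2$, then $\delta_k(r)=O(\log r/r)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Keep the notation of Section~\ref{sec:main}. By Markov's inequality, there is $h=O(n\log r/r)$ such that at least half of the cycle covers of $G$ have at most $h/2$ cycles. For such a cover, each of the two matchings constructed in Section~\ref{sec:count} misses only ends of paths, and so misses at most $h$ vertices. The number of sets $X$ with $n-|X|\le h$ is at most $\sum_Xr^{h-(n-|X|)}=r^h(1+1/r)^n$. Hence~\eqref{eq:uniform} gives
\[
\frac{(r/\ee)^{n/2}}{\sqrt2}\le\sum_{X:\,n-|X|\le h}m(X)\le r^h\,\ee^{n/r}\,b^{n-u/2}.
\]
By~\eqref{eq:stirling}, this implies $(r/\ee)^{u/4}\le\sqrt2\,r^h\,\ee^{n/r}(\ee\sqrt r)^{n/(2r)}$. Taking logarithms and using $n>r\ge100$, we get $u=O(h+n/r)=O(n\log r/r)$.
\end{proof}

For fixed even $k$, a bound of this order is announced without proof in~\cite[Section~5]{Siv2026}. Sivashankar conjectures there that $\delta_k(r)$ has order $r^{-1}$ for fixed odd $k$, and order $r^{-2}$ for fixed even $k$ and odd $r$. We do not prove either conjecture. By~\eqref{eq:uniform}, the first would follow if every $r$-regular graph of order $n$ had a vertex set $X$ with $m(X)\ge(r/\ee)^{n/2}\,r^{-O(n/r)}$.

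\end{document}
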